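# Recurrence and permanent confinement in the multiply-quantised vortex instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Patrick *et al.* indicate that an unstable doubly-quantised vortex in a trap need not decay: its two phase singularities share one core while their separation oscillates. We prove that the full Gross–Pitaevskii equation has this behaviour, and extend it to every winding number $\ell\ge2$. Near a non-degenerate supercritical edge of an instability window, the growth rate $\gamma$ is small and the singularities form a regular polygon. Its motion obeys a Duffing equation, with error $O(\gamma)$, for a number of cycles of order $1/\gamma$. If the Hessian of the rotating-frame energy is non-negative at the edge, the error bound holds for all time, so the vortex is unstable and yet never splits. We obtain the sharp bound on the size of the polygon, and a rotating bound state which is orbitally stable. The hypotheses are verified analytically: recurrence in a flat bucket for all large $\ell$, and permanent confinement in a quadratic-plus-quartic trap for every $\ell\ge2$. In the latter trap, $\ell=2$ and $3$ need no symmetry assumption on the perturbation.

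**Introduction.**— Circulation in a quantum fluid comes in integer units, and a multiply-quantised vortex (MQV), which carries $\ell\ge2$ of them, is normally short-lived. It splits in experiments [1], and even without dissipation it is dynamically unstable in certain windows of atom number or trap size [2]. The cause is a resonance between a negative-energy mode of the core and a phonon, analogous to the superradiant instabilities of rotating spacetimes [3–5].

Less is known about the non-linear stage. Patrick, Geelmuyden, Erne, Barenghi and Weinfurtner [4] simulated an $\ell=2$ vortex in a bucket trap. They found that the two singularities, which they named proto-vortices, repeatedly separate by a few healing lengths and return. They modelled this with two phenomenological oscillators, suggested that the pair forms a meta-stable bound state, and asked whether larger clusters behave similarly. Nilsen and Lundh [6] had earlier studied the long-term splitting dynamics numerically and through a reduced model. Neither a finite simulation nor a truncation can rule out eventual decay through the neglected modes.

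The edge of an instability window is a Hamiltonian–Hopf bifurcation. Its normal form is classical [7] and has been derived formally for non-linear Schrödinger equations [8,9]. For the pitchfork bifurcation in a double well, reduced equations have been justified over finite times [10,11]. The result of Pelinovsky and Phan [11], whose type of decomposition we use, covers a bounded number of slow periods. Steadily rotating vortex arrays branching from MQVs in anharmonic traps are known from variational calculations [12,13].

In this Letter we control the non-linear stage with all modes retained. Theorem 1 derives the recurrence, with coefficients fixed by the linear problem. Theorem 2 gives a criterion under which the proto-vortices never separate. Theorem 3 establishes the hypotheses in explicit traps. The proofs are in the Supplemental Material (SM).

**Vortex states.**— In units where $\hbar$, the atomic mass and the coupling equal one, the two-dimensional Gross–Pitaevskii equation (GPE) is
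$$i\partial_t\psi=(h+|\psi|^2)\psi,\qquad h=-\tfrac12\nabla^2+V(r).\tag{1}$$
The potential is locally Lipschitz. The domain is either a disc with a Dirichlet or Neumann wall, or the plane with $V\ge r^4/C-C$. Throughout, $C$ denotes a positive constant which may change from line to line.

Let $X$ be the space of finite-energy fields. Its norm $\|\cdot\|$ controls the $H^1$ norm and every $L^p$ norm with $2\le p<\infty$. We write $\langle\phi,\psi\rangle=\mathrm{Re}\int\bar\phi\psi$ and $\hat J=-i\partial_\theta-\ell$. By the standard two-dimensional theory [14], (1) is globally well posed in $X$ and conserves
$$N=\int|\psi|^2,\qquad E=\langle\psi,h\psi\rangle+\tfrac12\int|\psi|^4,\qquad J=\langle\psi,\hat J\psi\rangle .$$

The MQV is the state $\Psi_N=f(r)e^{i\ell\theta}$, with $f>0$, that minimises $E$ among such fields at fixed $N$. Near the axis $f\simeq\alpha r^\ell$. The state is smooth in $N$, and its chemical potential obeys $\mu'=d\mu/dN>0$.

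Theorems 1 and 2 may be read either in $X$ or in the invariant *symmetric class* of fields with $\psi(r,\theta+2\pi/\ell)=\psi(r,\theta)$. The main simulations of [4] start in this class.

**BdG equation.**— Fix an atom number $N_*$ and an angular velocity $\Omega$, and write $\Psi=\Psi_{N_*}$. The conserved rotating-frame energy $H=E-\mu N-\Omega J$ has the exact expansion
$$H(\Psi+\phi)-H(\Psi)=\langle\phi,S\phi\rangle+\tfrac23\langle Q(\phi,\phi),\phi\rangle+\tfrac12\int|\phi|^4,\tag{2}$$
where
$$S\phi=(h-\mu-\Omega\hat J+f^2)\phi+2\Psi\,\mathrm{Re}(\bar\Psi\phi),\qquad Q(\phi,\phi)=2\Psi|\phi|^2+\bar\Psi\phi^2 .$$
The trilinear form $\langle Q(\cdot,\cdot),\cdot\rangle$ is symmetric. On the sector $\phi=u_+e^{i(\ell+m)\theta}+\bar u_-e^{i(\ell-m)\theta}$, the Hessian $S$ acts on $U=(u_+,u_-)$ as
$$S_m=\begin{pmatrix}h_{\ell+m}-\mu+2f^2-m\Omega&f^2\\ f^2&h_{\ell-m}-\mu+2f^2+m\Omega\end{pmatrix}.\tag{3}$$
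Here $h_k$ is $h$ at angular momentum $k$. The Bogoliubov–de Gennes (BdG) equation for a frequency $\omega$ is $S_mU=(\omega-m\Omega)\sigma_3U$. In the sector $m=0$, $S$ is always non-negative, with kernel spanned by $i\Psi$.

At the edge of a window with $m=\ell$, the core mode and a phonon merge into a real solution $(u,v)$ of zero norm. We choose $\Omega=\omega/\ell$, which makes this solution static, and set
$$e(A)=A\,u\,e^{2i\ell\theta}+\bar A\,v,\qquad \int u^2=\int v^2=1,\qquad A\in\mathbb C .$$
With $e=e(1)$ and $Q=Q(e,e)$, define
$$M=\langle ie,S^{-1}ie\rangle,\qquad b=-\frac{d}{dN}\langle e,Se\rangle,\qquad c=\tfrac12\int|e|^4-\langle Q,S^{-1}Q\rangle+\frac{b^2}{2\mu'}.\tag{4}$$
The inverse acts on $(\ker S)^\perp$, and the derivative is taken along $\Psi_N$ at fixed $e$ and $\Omega$. Let $\mathcal L=-iS$ generate the linear flow. Let $Y$ be the space of remaining modes, that is, the symplectic complement of the generalised kernel of $\mathcal L$.

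We call $(N_*,\Omega)$ a **regular edge** if:

- **(E1)** The kernel of $S$ is spanned by $i\Psi$ and the $e(A)$, and $v(0)\neq0$. We fix the sign by $v(0)<0$.
- **(E2)** $b\ne0$ and $Mc>0$.
- **(E3)** $Y=Y_-\oplus Y_+$, where $Y_\pm$ are $S$-orthogonal and invariant under $\mathcal L$, the form $\pm S$ is positive on $Y_\pm$, and $\mathcal L$ has no eigenvalue common to both.

Condition (E3) says that the other modes are stable and that no negative-energy mode resonates with a positive-energy one. The space $Y_-$ is finite-dimensional. We call a regular edge **protected** if $S\ge0$.

**Non-linear evolution.**— Let $n=N-N_*$ lie on the side where $bn/M>0$, and define
$$\gamma=\sqrt{bn/M},\qquad A_*=\sqrt{bn/c},\qquad r_*=\big(|v(0)|A_*/\alpha\big)^{1/\ell}.\tag{5}$$
Thus $r_*\propto|N-N_*|^{1/(2\ell)}$, which is far below the healing length near the edge.

**Theorem 1 (recurrence).** *Fix a regular edge and $\Gamma>0$. There is $\tau_0>0$ such that the following holds for all small $\gamma$. The vortex $\Psi_N$ has BdG frequencies $\ell\Omega\pm i\gamma+O(\gamma^2)$. Let $\psi$ be any solution of (1) with atom number $N$ and*
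$$\|\psi(0)-\Psi_N-e(A_0)\|\le\Gamma\gamma^2\quad\text{for some }|A_0|\le\Gamma\gamma .$$
*Then, in the rotating frame and for $|t|\le\tau_0/\gamma^2$,*
$$\psi=e^{i\vartheta(t)}\big[\Psi_N+A_*e(a)\big]+O(\gamma^2)\quad\text{in }X,\tag{6}$$
$$a'=p+O(\gamma),\qquad p'=a-2|a|^2a+O(\gamma).\tag{7}$$
*Here $a$ and $p$ are uniformly bounded complex functions of $\tau=\gamma t$. In the magnified coordinate $Z=re^{i\theta}/r_*$,*
$$\frac{e^{-i\vartheta}\psi}{\alpha r_*^\ell}=Z^\ell-\bar a+O(\gamma^{1/\ell})\tag{8}$$
*in $H^1$ of any fixed disc.*

Equation (8) places the proto-vortices at the corners of a regular $\ell$-gon of radius $r_*|a|^{1/\ell}$. A general finite-energy field need not be continuous, so this is a statement about winding numbers. A small $H^1$ error is uniformly small on circles about any chosen point, except for a set of radii of small measure. On the remaining circles, away from the corners, $\psi$ winds exactly as $Z^\ell-\bar a$ does.

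Without its error terms, (7) conserves
$$H_D=|p|^2-|a|^2+|a|^4,\qquad j=\mathrm{Im}(\bar ap).$$
The orbit with $H_D=j=0$ is $|a|=\operatorname{sech}\tau$. It describes growth followed by decay at the same rate, as seen in [4].

With the error terms, $H_D$ and $j$ drift by $O(\gamma)$ per unit $\tau$. For example, start from $\Psi_N+A_*e(a_0)$ with $0<a_0<1/\sqrt2$, normalised to $N$ atoms. The corresponding Duffing orbit oscillates between $a_0$ and $a_1=\sqrt{1-a_0^2}$. Its period in $t$ is $2\mathrm K(k)/(\gamma a_1)$, where $\mathrm K$ is the complete elliptic integral and $k^2=1-a_0^2/a_1^2$. Applying Gronwall's inequality to each cycle shows that the GPE solution keeps these turning points and this period, to any small fixed relative accuracy $\delta$, for at least $\delta/(C\gamma)$ cycles.

At a protected edge, the conservation laws remove the time limit.

**Theorem 2 (permanent confinement).** *At a protected edge, for small $\gamma$:*

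*(i) Equations (6)–(8) hold uniformly for all $t\in\mathbb R$.*

*(ii) Let $\mathcal E=c\,[E(\psi)-E(\Psi_N)-\Omega J(\psi)]/(bn)^2$. Then for all $t$,*
$$\big(|a|^2-\tfrac12\big)^2\le\tfrac14+\mathcal E+O(\gamma).\tag{9}$$
*In particular, for all sufficiently small perturbations of $\Psi_N$ the polygon radius never exceeds $r_*(1+O(\gamma))$.*

*(iii) This bound is sharp. An arbitrarily small seed of the growing BdG mode reaches the radius $r_*(1-o(1))$, where $o(1)\to0$ as $\gamma\to0$.*

*(iv) There is an exact solution with $|a|^2=\frac12+O(\gamma)$ which rotates rigidly at angular velocity $\Omega$. It is Lyapunov stable up to phase and rotation.*

For fixed $\mathcal E<0$, (9) also bounds $|a|$ away from zero. The proto-vortices can then neither separate nor merge, at any time.

**Explicit traps.**— Our first example is the flat bucket with a Neumann wall, the boundary condition used in the WKB analysis of [4]. The second is the anharmonic trap of [12].

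**Theorem 3.**

*(a) Let $V=0$ in a disc with a Neumann wall. For all sufficiently large $\ell$, the symmetric class has a regular edge at which the disc radius is $(\sqrt{5/2}+o(1))\,\ell$ healing lengths $\mu^{-1/2}$.*

*(b) Let $V=\frac12r^2+\varepsilon r^4$. For every $\ell\ge2$ and all sufficiently small $\varepsilon>0$, the symmetric class has a protected edge. For $\ell=2$ and $3$, this edge is protected in the whole of $X$.*

*(c) For every $\ell\ge2$, there is a polynomial trap with an edge that is protected in the whole of $X$.*

For $\ell=2$ in the trap (b), to leading order in $\varepsilon$,
$$N_*=\frac{512\pi\,\varepsilon}{4\sqrt6-7}\approx575\,\varepsilon,\qquad \gamma\approx10.6\,\varepsilon\Big(\frac{N}{N_*}-1\Big)^{1/2},\qquad 2r_*\approx2.14\Big(\frac N{N_*}-1\Big)^{1/4}.\tag{10}$$
The last quantity is the largest separation, in oscillator lengths, that a weakly perturbed vortex ever attains.

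**Conclusion.**— The recurrent proto-vortex motion reported in [4] occurs in the untruncated GPE, and it extends to clusters of every size. At a protected edge the confinement is permanent, the maximal separation is known sharply, and the bound state is stable.

These results concern the neighbourhood of a window edge. The oscillation is guaranteed for order $1/\gamma$ cycles, whereas the confinement in Theorem 2 lasts forever. We have not verified (E1)–(E3) for the particular $\ell=2$ buckets simulated in [4], although doing so requires only linear radial problems. For their bucket of radius 25, two phonons lie below the core mode. These have negative energy in the rotating frame, so an edge there cannot be protected. Whether that pair eventually escapes remains open.

---

# Supplemental Material

## 1. Modulation equations

**Coordinates.** Write $A\cdot B=\mathrm{Re}(\bar AB)$. Let $\chi=\partial_N\Psi_N$ at $N_*$, and let $\tilde e(B)=S^{-1}ie(B)$. The latter exists because the zero-norm condition gives $\langle ie(B),e(A)\rangle=0$. We have
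$$S\chi=\mu'\Psi,\qquad 2\langle\Psi,\chi\rangle=1,\qquad\langle\tilde e(A),S\tilde e(B)\rangle=M\,A\cdot B .$$
Since $M\ne0$, the symplectic form $\langle i\cdot,\cdot\rangle$ is non-degenerate on $G=\mathrm{span}\{i\Psi,\chi,e(A),\tilde e(B)\}$. Hence $G$ is the generalised kernel of $\mathcal L$, and $X=G\oplus Y$ with $Y=(iG)^\perp$. Because $SG\subset iG$, this splitting is $S$-orthogonal. As $S$ has compact resolvent, it is invertible as a form on $Y$, and $\pm S$ is coercive on $Y_\pm$.

In the rotating frame, choose $\vartheta=\arg\int\bar\chi\psi$. This removes the component along $i\Psi$, leaving
$$\psi=e^{i\vartheta}(\Psi+\phi),\qquad\phi=e(A)+\tilde e(B)+s\chi+\eta,\qquad\eta\in Y .$$
We measure size by $\varrho^4=|A|^4+|B|^2+\|\eta\|^2+n^2$. Conservation of $N$ reads $n=s+\int|\phi|^2$, so
$$s=n-2|A|^2+O(\varrho^3).\tag{S1}$$

Define $\eta_2(A,A')\in Y$ by
$$\langle S\eta_2(A,A')+Q(e(A),e(A')),y\rangle=0\quad\text{for all }y\in Y,$$
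and put
$$\zeta=\eta-\eta_2(A,A),\qquad\kappa=2\langle Q,\chi\rangle,\qquad\Lambda=\langle\eta_2(1,1),S\eta_2(1,1)\rangle .$$
Differentiating $S$ along $\Psi_N$ gives $b=2\mu'-\kappa$. Splitting $S^{-1}Q$ along $G\oplus Y$ gives $\langle Q,S^{-1}Q\rangle=\Lambda+\kappa^2/(2\mu')$. Therefore
$$c=2\mu'-2\kappa-\Lambda+\tfrac12\int|e|^4.\tag{S2}$$

**Energy.** The field $Q(e(A),e(A'))$ lies in the sectors $m=0$ and $2\ell$, so it is orthogonal to every $e$ and $\tilde e$. By rotation invariance, (2) equals
$$M|B|^2+\tfrac12\mu's^2+\kappa s|A|^2+\langle\zeta,S\zeta\rangle+\Big(\tfrac12\int|e|^4-\Lambda\Big)|A|^4+O(\varrho^5).$$
Insert (S1) and (S2), and use $H(\Psi_N)-H(\Psi)=\frac12\mu'n^2+O(n^3)$. This gives
$$H(\psi)-H(\Psi_N)=M|B|^2-bn|A|^2+c|A|^4+\langle\zeta,S\zeta\rangle+O(\varrho^5).\tag{S3}$$

**Dynamics.** The GPE becomes
$$i\dot\phi=S\phi+\dot\vartheta(\Psi+\phi)+Q(\phi,\phi)+|\phi|^2\phi .\tag{S4}$$
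This holds in the dual of $X$, so it may be paired with any element of $X$. Pairing with $\chi$ gives
$$\dot\vartheta=-\mu's-\kappa|A|^2+O(\varrho^3).$$
Pairing with $e(A')$, for a constant $A'$ of unit modulus, gives
$$-M\dot B\cdot A'=\Big[2\dot\vartheta+\kappa s+\Big(\int|e|^4-2\Lambda\Big)|A|^2\Big]A\cdot A'-2\langle S\zeta,\eta_2(A,A')\rangle+O(\varrho^4).\tag{S5}$$
By (S1) and (S2), the square bracket is $-bn+2c|A|^2+O(\varrho^3)$. In particular $\dot B=O(\varrho^3)$. Pairing (S4) with $\tilde e(A')$ and with $y\in Y$ now gives
$$\dot A=B+O(\varrho^3),\qquad\langle i\dot\eta,y\rangle=\langle S\zeta,y\rangle+O(\varrho^3)\|y\|.\tag{S6}$$

The term containing $\zeta$ in (S5) can be as large as the main terms. By (S6), however, it is a total time derivative up to $O(\varrho^4)$. We absorb it by defining $P=B+O(\varrho^3)$ through
$$MP\cdot A'=MB\cdot A'-2\langle i\eta,\eta_2(A,A')\rangle .$$
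Then
$$\dot A=P+O(\varrho^3),\qquad M\dot P=bnA-2c|A|^2A+O(\varrho^4).\tag{S7}$$
Set $a=A/A_*$ and $p=P/(\gamma A_*)$. Equations (6) and (7) then hold for as long as $\varrho=O(\gamma)$.

All remainders in (S3) and (S7) are analytic functions of $(A,B,\eta,n)$. On bounded sets of the scaled variables
$$\mathbf x=(a,p,\zeta/\gamma^2),$$
the scaled remainders are therefore $O(\gamma)$ together with their first two derivatives.

**The core.** Near the axis, with $z=re^{i\theta}$,
$$\Psi=\alpha z^\ell(1+O(r^2)),\qquad e(A)=\bar Av(0)+O(|A|r^2),$$
with the corresponding gradient bounds. The rest of $\phi$ is $O(\gamma^2)$ in $H^1$. Passing to $Z$ multiplies this norm by at most $1/r_*$. After division by $\alpha r_*^\ell$, which is of order $\gamma$, it is $O(\gamma^{1-1/\ell})$. Since $\ell\ge2$, (8) follows.

**Linear instability.** Put $\nu=\omega-\ell\Omega$. Lyapunov–Schmidt reduction of the BdG equation onto $(u,v)$ gives
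$$bn+M\nu^2=O(n^2+|n\nu|+|\nu|^3).$$
The term linear in $\nu$ is absent because the norm is zero. Hence $\nu=\pm i\gamma+O(\gamma^2)$. The growing mode is $e(A)+\tilde e(\gamma A)+O(\gamma^2|A|)$.

## 2. Long-time control

### Proof of Theorem 1

It remains to show that $\varrho=O(\gamma)$ for $|t|\le\tau_0/\gamma^2$. Suppose that $\varrho\le K\gamma$ on some time interval, and let the $O$-constants depend on $K$. Split $\zeta=\zeta_-+\zeta_+$ as in (E3), and define
$$H_s=M|P|^2-bn|A|^2+c|A|^4,\qquad F_\pm=\pm\langle\zeta_\pm,S\zeta_\pm\rangle .$$
By (S7) and (S3),
$$\dot H_s=O(\gamma^6),\qquad H_s+F_+-F_-=\text{const}+O(\gamma^5).\tag{S8}$$

To control $F_-$, keep one more order in (S6):
$$\langle i\dot\zeta-S\zeta,y\rangle=\langle2Q(e(A),\zeta)+R,y\rangle+O(\gamma^4)\|y\| .$$
Here $R$ is a polynomial in $(A,B,n)$ with $R=O(\gamma^3)$ and $\dot R=O(\gamma^4)$. Taking $y\in Y_-$ shows that $\dot\zeta_-=\mathcal L\zeta_-+O(\gamma^3)$. Taking $y=\mathcal L\zeta_-$ gives
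$$\dot F_-=2\langle R,\mathcal L\zeta_-\rangle+4\langle Q(e(A),\zeta_-),\mathcal L\zeta_-\rangle+4\langle Q(e(A),\mathcal L\zeta_-),\zeta_+\rangle+O(\gamma^6).$$

Up to $O(\gamma^6)$, the first two terms are the time derivatives of $2\langle R,\zeta_-\rangle$ and $2\langle Q(e(A),\zeta_-),\zeta_-\rangle$.

For the third term, let $\mathcal W_A:Y_-\to Y_+$ be a linear map depending linearly on $A$. Then
$$\frac d{dt}\langle i\zeta_+,\mathcal W_A\zeta_-\rangle=\langle\zeta_+,i(\mathcal L\mathcal W_A-\mathcal W_A\mathcal L)\zeta_-\rangle+O(\gamma^6).$$
We can match this to the third term by inverting $\mathcal L-\lambda$ on the complexification of $Y_+$, for each of the finitely many eigenvalues $\lambda$ of $\mathcal L$ on $Y_-$. This is possible by (E3), since the spectrum is discrete.

Thus $F_-$ differs by $O(\gamma^5)$ from a quantity whose derivative is $O(\gamma^6)$. With (S8), each of $H_s$, $F_+$ and $F_-$ changes by $O(\gamma^5+\gamma^6|t|)$. For $|t|\le\tau_0/\gamma^2$ this is at most $\gamma^4$, once $\tau_0$ and $\gamma$ are small in terms of $K$.

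Because $Mc>0$,
$$\varrho^4\le C\,(|H_s|+F_++F_-+\gamma^4),$$
with $C$ independent of $K$. Hence $\varrho\le C_\Gamma\gamma$, where $C_\Gamma$ does not depend on $K$. Choosing $K=2C_\Gamma$ closes the argument by continuity. ∎

### Proof of Theorem 2

**(i) and (ii).** Now $M>0$, $c>0$, and $S$ is coercive on $Y$. For small $\varrho$, (S3) gives
$$H(\psi)-H(\Psi_N)\ge\varrho^4/C-Cn^2 .$$
The left side is conserved and is $O(\gamma^4)$. By continuity, $\varrho=O(\gamma)$ for all $t$, which proves (i). Dividing (S3) by $(bn)^2/c$ gives
$$\mathcal E=H_D+\frac{c\,\langle\zeta,S\zeta\rangle}{(bn)^2}+O(\gamma).\tag{S9}$$
Dropping $|p|^2$ and the $\zeta$ term yields (9).

**(iii).** Let $\mathbf x_N$ be the scaled coordinates of $\Psi_N$, and let $d=|\mathbf x-\mathbf x_N|$. The point $\mathbf x_N$ has $a=p=0$. It is an equilibrium and a critical point of $\mathcal E$. The derivative bounds of Sec. 1 therefore improve the errors in (7) to $O(\gamma d)$. They also improve the error in (S9) to $O(\gamma d^2)$, if $\zeta$ is measured from its value at $\mathbf x_N$.

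A seed of amplitude $\delta$ has $a(0)=\delta$, $p(0)=\delta(1+O(\gamma))$ and $d(0)=O(\delta)$. Hence $\mathcal E=O(\delta^2)$, and $d\le C(|a|+\delta)$ at all times. The combinations $\xi_\pm=a\pm p$ then obey
$$\xi_\pm'=\pm\xi_\pm+O(|a|^3+\gamma|a|+\gamma\delta).$$

Fix a small $a_2>0$. While $|a|\le a_2$, the region $|\xi_-|\le\frac12|\xi_+|$, $|\xi_+|\ge\delta$ is forward invariant, and in it $|\xi_+|'\ge\frac12|\xi_+|$. So $|a|$ reaches $a_2$, with $|p|\le3a_2$ and $a\cdot p>0$.

The Duffing orbit through that point has $H_D$ and $j$ of size $O(a_2^2)$. On it, $I=|a|^2$ obeys
$$I'^2=4(H_DI+I^2-I^3-j^2),$$
so $I$ rises to $1+O(a_2^2)$ in a time bounded in terms of $a_2$. The true solution follows within $O(\gamma)$. Let $\gamma\to0$ and then $a_2\to0$.

**(iv).** Fix the rotation angle by requiring $a>0$. By (S9), $\mathcal E$ is $O(\gamma)$-close in $C^2$ to a function with a non-degenerate minimum at $\mathbf x=(1/\sqrt2,0,0)$. The implicit function theorem gives a non-degenerate minimum of $\mathcal E$ within $O(\gamma)$ of that point, depending continuously on $N$.

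This field is a local minimiser of $E-\Omega J$ at fixed $N$, so it rotates rigidly at angular velocity $\Omega$. The minimum is strict and coercive up to phase and rotation. Conservation of $N$ and $E-\Omega J$ then gives stability. ∎

## 3. The bucket

We prove Theorem 3(a). By scaling, take the disc radius to be $\ell$, and put $x=r/\ell$. Let $\mu$ and $\omega=\ell\Omega$ range over a small fixed neighbourhood of $5/2$. Set
$$\rho=\big(\mu-\tfrac1{2x^2}\big)_+,\qquad x_0=(2\mu)^{-1/2}.$$
We call $[0,x_0)$ the hole and $(x_0,1]$ the bulk. All limits are taken as $\ell\to\infty$.

**The profile.** The maximum principle gives $f^2<\mu$. The operator $L_+=h_\ell-\mu+3f^2$ satisfies $L_+\ge2f^2$ and
$$L_+(rf')=2(\mu-f^2)f>0 .$$
Since $rf'$ vanishes at both ends, $f$ is increasing.

On compact subsets of the hole, $1/(2x^2)-\mu$ is positive, so $f$ is exponentially small. On compact subsets of the bulk, $f\ge1/C$, because a small multiple of the Dirichlet ground state of a long fixed $r$-interval is a subsolution. There
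$$\big[-\tfrac12\nabla^2+f(f+\sqrt\rho)\big](f-\sqrt\rho)=O(\ell^{-2}),$$
and $f-\sqrt\rho$ has derivative $O(1/\ell)$ at the wall. The maximum principle gives $f^2=\rho+O(1/\ell)$ on these sets. By monotonicity, $f^2\to\rho$ uniformly on $[0,1]$.

We also need $\partial_\mu f^2$. From $L_+\partial_\mu f=f$ we get $\partial_\mu f\ge0$ and $\int(\partial_\mu f^2)^2\le\int\partial_\mu f^2$. So $\partial_\mu f^2$ has mean square at most one.

In the bulk, $L_+=-\frac12\nabla^2+2\rho+o(1)$, and the maximum principle gives $\partial_\mu f^2\to1$ locally uniformly. For the hole, note that $w=\partial_\mu f/f$ obeys
$$-(rf^2w')'=2rf^2(1-2f^2w)\le2rf^2 .$$
As $f$ increases, $w'\ge-r$, so $w=O(\ell^2)$. Thus $\partial_\mu f^2\to0$ locally uniformly in the hole. In particular, $\mu'=1/\int\partial_\mu f^2=O(\ell^{-2})$.

**Higher sectors.** For $m=k\ell$, write (3) as $-\frac12(\partial_r^2+r^{-1}\partial_r)+P_k(x)$. Set $\mu=\omega=5/2$ and $f^2=\rho$. In the bulk, $P_k$ has positive trace and
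$$\det P_k=\frac{k^2}4\Big[(k^2-1)x^{-4}+5(x^{-2}-1)(5-x^{-2})\Big].\tag{S10}$$
In the hole, $P_k$ is diagonal with entries $\frac12(1\pm k)[(1\pm k)x^{-2}-5]$.

Hence $P_k\ge k^2/C$ for $k\ge2$. This persists for nearby $\mu,\omega$ and large $\ell$, so these sectors are positive.

**Two wells.** By (S10), $P_1$ is positive for $x_0<x<1$. At the wall,
$$P_1=\begin{pmatrix}1&2\\2&4\end{pmatrix},$$
with null vector $(2,-1)$. We separate the hole from the wall by a Dirichlet condition at $x=0.6$.

*Inner problem.* Here $P_1-(\omega-\mu)\ge\mathrm{diag}(1/C,f^2)$. Multiply the quadratic form of $S_\ell-(\omega-\mu)$ by $\ell^2$ and use the variable $x$. Normalised sequences of bounded energy are bounded in $H^1$, and their limits have the form $(0,v)$ with $v$ supported in $x\le x_0$. Conversely, trial functions $(0,v)$ supported inside the hole feel an exponentially small potential. By min–max,
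$$\lambda^{\rm in}_k=\omega-\mu+\ell^{-2}\big(\mu j_{0,k}^2+o(1)\big),$$
where $j_{0,k}$ are the zeros of the Bessel function $J_0$. The normalised ground state $U^{\rm in}$ converges in the scaled $H^1$ norm to a multiple of $(0,J_0(j_{0,1}x/x_0))$, extended by zero. In particular $\int|U^{\rm in}|^4=O(\ell^{-2})$.

*Outer problem.* Replace $f^2$ by $\rho$, at a cost $O(1/\ell)$. The lower eigenvalue $\lambda(x)$ of $P_1$ is simple and has a strict minimum at $x=1$, with $\lambda'(1)<0$. Rotating $P_1$ to diagonal form costs a further $O(1/\ell)$, and the upper component has a gap of order one. In the variable $\xi=(\ell-r)/\ell^{1/3}$, the same min–max argument gives
$$\lambda_k^{\rm out}=\lambda(1)+\ell^{-2/3}(\epsilon_k+o(1)).$$
The $\epsilon_k$ are the simple Neumann eigenvalues of $-\frac12\partial_\xi^2+|\lambda'(1)|\xi$ on $\xi>0$. The normalised ground state $U^{\rm out}$ converges, in the scaled $H^1$ norm, to $(2,-1)$ times an Airy function.

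By the Hellmann–Feynman formula and the facts about $\partial_\mu f^2$, the gradients at $\mu=\omega=5/2$ satisfy
$$(\partial_\mu,\partial_\omega)\lambda_1^{\rm in}\to(-1,1),\qquad(\partial_\mu,\partial_\omega)\lambda_1^{\rm out}\to(\tfrac15,-\tfrac35).\tag{S11}$$
They remain close to these values throughout the neighbourhood. The two levels therefore cross on a curve $\omega_c(\mu)$. Their common value has slope close to $-\frac14$ in $\mu$, and changes sign at $\mu=5/2+o(1)$.

**The edge.** Near $x=0.6$ we have $P_1\ge1/C$. Any eigenfunction with a small eigenvalue obeys $\nabla^2|U|^2\ge|U|^2/C$ there, so it is $O(e^{-\ell/C})$ near the cut. Cutting off and using min–max shows that the lowest eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $S_\ell$ agree with those of the two merged lists up to $O(e^{-\ell/C})$.

In the strip $|\omega-\omega_c|\le\ell^{-3}$, it follows that
$$\lambda_2=\max(\lambda_1^{\rm in},\lambda_1^{\rm out})+O(e^{-\ell/C}),\qquad\lambda_3-\lambda_2\ge\ell^{-2}/C .$$
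Also $\lambda_1<\lambda_2$, by the Perron–Frobenius theorem applied after reversing the sign of $u_-$. So $\lambda_2$ is simple.

By (S11), the minimum of $\lambda_2$ over $\omega$ in the strip is attained within $O(e^{-\ell/C})$ of $\omega_c$. This minimum is continuous in $\mu$ and changes sign. At a zero of it,
$$\lambda_2=\partial_\omega\lambda_2=0,\qquad 0<-\lambda_1=O(e^{-\ell/C}).$$
The condition $\partial_\omega\lambda_2=0$ says that the null vector $U=(u,v)$ has zero norm.

Up to exponentially small errors, the two lowest eigenvectors span the same plane as $U^{\rm in}$ and $U^{\rm out}$. On that plane the form $\sigma_3$ tends to $\mathrm{diag}(-1,\frac35)$. Zero norm therefore forces the squared weights of $U^{\rm in}$ and $U^{\rm out}$ in $U/\sqrt2$ to tend to $\frac38$ and $\frac58$.

Near the axis, $v$ solves a Helmholtz equation in $x$ with a bounded coefficient and an exponentially small source. By interior regularity, its convergence to a multiple of $J_0$ is uniform there, so $v(0)\ne0$. This proves (E1).

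**The coefficients.** The lowest eigenvector $U_1$ is the orthogonal combination of $U^{\rm in}$ and $U^{\rm out}$. It satisfies $\langle U_1,\sigma_3U\rangle^2\to6/5$. The spectral theorem then gives
$$M=\langle\sigma_3U,S_\ell^{-1}\sigma_3U\rangle\le\frac{6/5+o(1)}{\lambda_1}+C\ell^2<0 .$$
The fields $\tilde e(B)$ thus account for all negative directions of $S$. So $S>0$ on $Y$, and (E3) holds with $Y_-=\{0\}$.

From (S11),
$$b=-2\mu'\big(-\tfrac38+\tfrac18+o(1)\big)=\big(\tfrac12+o(1)\big)\mu'>0,\qquad \frac{b^2}{2\mu'}=O(\ell^{-2}).$$

Near the wall, $e\simeq\Phi(r)(2e^{2i\ell\theta}-1)$, where $\Phi$ is the Airy envelope. The integral $\int\Phi^4$ is of order $\ell^{-4/3}$, which dominates the contribution of the hole. Averaging over $\theta$ gives
$$\tfrac12\int|e|^4=\big(\tfrac{33}2+o(1)\big)\int\Phi^4 .$$

The $m=0$ part of $Q$ is $2f(u^2+uv+v^2)e^{i\ell\theta}\simeq6\sqrt2\,\Phi^2e^{i\ell\theta}$. The potential in $L_+$ tends to $4$ at the wall. Take the trial field $y=(3/\sqrt2)\Phi^2e^{i\ell\theta}$, cut off away from the wall; its radial gradient energy is negligible. Since $S\ge0$ in both sectors containing $Q$,
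$$\langle Q,S^{-1}Q\rangle\ge2\langle Q,y\rangle-\langle y,Sy\rangle=(18+o(1))\int\Phi^4 .$$
By (4), $c\le(-\frac32+o(1))\int\Phi^4<0$. Hence $Mc>0$, and (E2) holds. ∎

## 4. The anharmonic trap

We prove Theorem 3(b,c). Write
$$V=\tfrac12r^2+\varepsilon W,\qquad N=2\pi\varepsilon g,\qquad\Omega=1+\varepsilon\tilde\Omega,$$
with $W=r^4$. The parameters $g>0$ and $\tilde\Omega$ range over compact sets, and limits are taken as $\varepsilon\to0$.

**Reduction to the lowest Landau level.** The operator $\mathcal H=-\frac12\nabla^2+\frac12r^2-1+i\partial_\theta$ is non-negative. It has a gap above its kernel, which is spanned by
$$\varphi_k=z^ke^{-r^2/2}/\sqrt{\pi k!},\qquad k\ge0 .$$
In a fixed sector, the forms $\mathcal H/\varepsilon+W$ increase as $\varepsilon\downarrow0$ to the compression of $W$ to this kernel. An increasing family of closed semibounded forms has strongly convergent resolvents, with the limit extended by zero off its domain [15]. Here the resolvents are compact and monotone, so they converge in norm. This remains true after adding bounded, norm-convergent potentials.

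The corresponding eigenvectors have $\langle\phi,\mathcal H\phi\rangle=O(\varepsilon)$, so they converge in $H^1$. By elliptic regularity they also converge locally uniformly. Comparing energies with the trial state $\varphi_\ell$ likewise gives $\Psi_N/\sqrt N\to\varphi_\ell$ in $H^1$. This convergence is uniform because $\ell\neq0$.

Put $t_{jk}=2^{-j-k}\binom{j+k}{j}$ and $W_k=\langle\varphi_k,W\varphi_k\rangle=(k+1)(k+2)$. For $j+k=j'+k'$,
$$2\pi\int\bar\varphi_j\bar\varphi_k\varphi_{j'}\varphi_{k'}=\sqrt{t_{jk}t_{j'k'}} .$$
The limit of $S_m/(\varepsilon g)$ therefore has diagonal entries $d_{\ell\pm m}$, where
$$d_k=2t_{\ell k}-t_{\ell\ell}+\big[W_k-W_\ell-\tilde\Omega(k-\ell)\big]/g .$$
For $1\le m\le\ell$, the off-diagonal entry is $\sqrt{t_{\ell\ell}\,t_{\ell+m,\ell-m}}$. For $m>\ell$, only $d_{\ell+m}$ remains. Such matrices also underlie the variational analysis of [12].

Only finitely many sectors need checking. For any $K>0$, the bound $r^4\ge2Kr^2-K^2$ gives
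$$h_k\ge(|k|+1)\sqrt{1+4\varepsilon K}-\varepsilon K^2 .$$
For $K$ large and fixed, this implies $h_k-\mu-\Omega(k-\ell)\ge\varepsilon(|k|-C)$. The interaction terms in $S$ are non-negative, so all sufficiently high sectors are positive, uniformly in small $\varepsilon$.

**The edge.** Abbreviate $T_{jk}=t_{j\ell,k\ell}$, and define
$$\beta=\sqrt{T_{11}T_{02}},\qquad D=\beta+T_{11}-T_{01}-T_{12}.$$
We check below that $D>0$.

In the sector $m=\ell$, the lower eigenvalue of the limiting matrix has a unique maximum over $\tilde\Omega$. It occurs at $d_0=d_{2\ell}$ and equals $\ell^2/g-D$, which changes sign at $g=\ell^2/D$.

For small $\varepsilon$, the lowest eigenvalue of $S_\ell/(\varepsilon g)$ is simple, concave in $\tilde\Omega$, and uniformly close to this limit. Its maximum over $\tilde\Omega$ is continuous in $g$, so it vanishes at some $g=\ell^2/D+o(1)$. At that point $S_\ell\ge0$, and the null vector has zero norm by Hellmann–Feynman. Moreover $e\to\varphi_{2\ell}-\varphi_0$, so $v(0)<0$.

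At the limiting edge,
$$d_k=2t_{\ell k}+\Pi\Big(\frac{k-\ell}{\ell}\Big),\qquad\Pi(x)=-T_{11}+(T_{01}-T_{12})x+Dx^2 .\tag{S12}$$

**The coefficients.** On real multiples of $\varphi_\ell$, $S/(\varepsilon g)$ tends to $2T_{11}$. Hence $2\pi\mu'\to T_{11}$ and $\sqrt N\chi\to\varphi_\ell/2$.

The lowest-Landau-level part of $2\pi Q/\sqrt N$ tends to $2(T_{11}-D)\varphi_\ell+q\varphi_{3\ell}$, where
$$q=\sqrt{T_{13}T_{22}}-2\sqrt{T_{03}T_{12}} .$$
Using (4) and $b=2\mu'-\kappa$, we find $\varepsilon gM\to1/\beta$, $2\pi b\to2D$, and
$$2\pi c\to\hat c=\tfrac12(1+T_{22})+2T_{02}-2T_{11}+4D-\frac{q^2}{d_{3\ell}} .\tag{S13}$$

**Signs in the symmetric class.** We need $D>0$, $\hat c>0$, and $d_{k\ell}>0$ for $k\ge3$. The closed forms above give:

| $\ell$ | $D$ | $d_{3\ell}$ | $\Pi(3)$ | $q$ | $\hat c$ |
|---|---|---|---|---|---|
| 2 | 0.0437 | 0.0499 | 0.065 | 0.0519 | 0.133 |
| 3 | 0.0933 | 0.0901 | 0.410 | 0.0743 | 0.331 |
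| 4 | 0.1228 | 0.1565 | 0.656 | 0.0630 | 0.525 |

Since $\Pi$ is convex and $\Pi(0)<0$, it stays positive beyond any $x>0$ at which it is positive. This settles $\ell\le4$.

For $\ell\ge5$, consider $T_{01}/T_{11}$ and $T_{12}/T_{11}$. Passing from $\ell$ to $\ell+1$ multiplies them by
$$\frac{\ell+1}{2\ell+1}<1\qquad\text{and}\qquad\frac{3(3\ell+1)(3\ell+2)}{8(2\ell+1)^2}<1,$$
respectively. At $\ell=5$ they equal $8/63$ and $143/384$. Hence
$$D>\tfrac12T_{11},\qquad\Pi(2)=3T_{11}-2T_{01}-6T_{12}+4\beta>\tfrac12T_{11}.$$
So $d_{k\ell}>0$ for all $k\ge3$, and $d_{3\ell}>2T_{13}+\frac12T_{11}$. Together with $q^2\le T_{13}T_{22}+4T_{03}T_{12}$ and $T_{03}=8^{-\ell}$, this gives
$$q^2/d_{3\ell}\le\tfrac12T_{22}+3\cdot8^{-\ell}.$$
Therefore $\hat c>\frac12-3\cdot8^{-\ell}>0$.

**Removing the symmetry.** For $\ell=2$, (S12) gives
$$d_1d_3=0.3781\times0.2687>t_{22}t_{13}=3/32,$$
with $d_5=0.0749$ and $d_7=0.0779$. For $k\ge8$, the term $\Pi$ in (S12) is already positive.

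For $\ell=3$, it gives
$$d_2d_4=0.3359\times0.2317>t_{33}t_{24}=75/1024,$$
$$d_1d_5=0.2550\times0.1404>t_{33}t_{15}=15/512,$$
with $d_7=0.0357$ and $d_8=0.0427$. For $k\ge10$, we use $\Pi(7/3)=0.104>0$.

All remaining sectors are therefore positive, which proves (b).

For (c), note that $\langle\varphi_k,r^{2j}\varphi_k\rangle=(k+1)\cdots(k+j)$. There is thus a monic polynomial in $r^2$ whose expectation in $\varphi_k$ is
$$k(k-\ell)^2(k-2\ell)^2 .$$
Add a large positive multiple of it to $W$. We still have $W\ge r^4-C$, so the reduction above applies. The entries $d_0$, $d_\ell$ and $d_{2\ell}$ are unchanged. Every other $d_k$ becomes as large as we wish, and $\hat c$ can only increase. This proves (c). ∎

Finally, substituting the limiting coefficients into (5) gives, to leading order in $\varepsilon$,
$$N_*=\frac{2\pi\varepsilon\ell^2}{D},\qquad\gamma^2=\frac{2\beta\ell^4\varepsilon^2}{D}\,\frac n{N_*},\qquad r_*^{2\ell}=\frac{2\,\ell!\,D}{\hat c}\,\frac n{N_*}.$$
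For $\ell=2$ we have $\beta=\sqrt6/16$ and $D=(4\sqrt6-7)/64$, which yields (10).
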